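# The Hartman–Wintner theorem on domains of finite type and on bounded symmetric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Yan and Yu recently proved that a Toeplitz operator with a bounded real symbol $f$ on the Hardy space of the ball has spectrum $[\operatorname{ess\,inf}f,\operatorname{ess\,sup}f]$. Their proof uses the automorphisms of the ball. We prove the theorem for every smooth bounded pseudoconvex domain of finite type, for classes of domains of infinite type, and for every bounded symmetric domain. We also prove versions for complex, matrix-valued and unbounded symbols, and a local version. Two examples show that the theorem fails for general smooth pseudoconvex domains.

## 1. Introduction

Except in Theorem D and Section 7, $\Omega\subset\mathbb C^n$, $n\ge2$, is a bounded pseudoconvex domain with $C^\infty$ boundary $X$ and surface measure $\mu$. Let $H^2\subset L^2(X)$ be the Hardy space, $P$ the orthogonal projection onto it, and $T_f=Pf|_{H^2}$. We identify functions with multiplication operators. Symbols with values in the $\ell\times\ell$ matrices $M_\ell$ act on $H^2\otimes\mathbb C^\ell$. Infima, suprema, and upper and lower limits of measurable functions are always essential ones. We study the property
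$$
\sigma(T_f)=\sigma_e(T_f)=[\inf f,\sup f]\qquad\text{for every real } f\in L^\infty. \tag{HW}
$$

### Known results

Hartman and Wintner [14] proved (HW) on the circle, and Widom [22] proved that there $\sigma(T_f)$ is connected for all complex $f\in L^\infty$. Davie and Jewell [11] showed that Widom's theorem fails on the sphere in $\mathbb C^n$. They proved that $\sigma(T_f)$ still contains the essential range of $f$, and conjectured that it is the whole interval for real $f$. Toeplitz operators on other pseudoconvex domains were studied in [15].

Xia and Yan [23] proved the conjecture for torus-invariant symbols. Xu, Yan and Yu [24] proved (HW) on the sphere in full. To my knowledge theirs is the strongest previous result.

### New results

Let $X_s\subset X_{\rm ft}\subset X$ be the sets of strongly pseudoconvex points and of points of finite D'Angelo type. Call $\Omega$ **admissible** if at least one of the following holds:

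- **(a)** $X_{\rm ft}$ is connected and has full measure;
- **(b)** $X_s$ has full measure, and the $\bar\partial$-Neumann operator $N$ on $(0,1)$-forms is compact;
- **(c)** $\Omega$ is convex, and the Gauss curvature of $X$ is nonzero almost everywhere.

The boundary $X$ is connected, since $\Omega$ is pseudoconvex and $n\ge2$. So (a) covers all domains of finite type, and in particular all strongly pseudoconvex and all real-analytic ones.

Let $\mathcal T_\ell$ be the $C^*$-algebra generated by the compact operators and all $T_F$ with $F\in L^\infty(X,M_\ell)$. On an admissible domain, $T_F\mapsto F$ extends to a $*$-homomorphism $\mathcal T_\ell\to L^\infty(X,M_\ell)$ that kills compact operators (Lemma 6). We call it the symbol map.

**Theorem A.** *Let $\Omega$ be admissible.*

1. *Property* (HW) *holds.*
2. *For every complex $f\in L^\infty(X)$, the essential range of $f$ lies in a single connected component of $\sigma_e(T_f)$.*
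3. *Let $A\in\mathcal T_\ell$ have symbol $a$. Then $\sigma(a(\zeta))\subset\sigma_e(A)$ almost everywhere. If $\Sigma$ is open and closed in $\sigma_e(A)$, the number of eigenvalues of $a(\zeta)$ in $\Sigma$, counted with algebraic multiplicity, is almost everywhere constant.*

**Theorem B.** *Let $\Omega$ be any smooth bounded pseudoconvex domain.*

1. *Let $U\subset X_{\rm ft}$ be nonempty, open and connected. Let $F\in L^\infty(X,M_\ell)$ be Hermitian, with eigenvalues $\lambda_1\le\dots\le\lambda_\ell$. Then $[\inf_U\lambda_j,\sup_U\lambda_j]\subset\sigma_e(T_F)$ for every $j$.*
2. *Let $f\in L^\infty(X)$ be real, $p\in X_{\rm ft}$ and $\lambda\in\mathbb R$. There are unit vectors $g_k\in H^2$ with $\|(T_f-\lambda)g_k\|\to0$ and $|g_k|^2\mu\to\delta_p$ weakly if and only if*
$$\liminf_{z\to p}f(z)\le\lambda\le\limsup_{z\to p}f(z).$$

**Theorem C.** *Let $\Omega$ be strongly pseudoconvex, and let $f\in L^n(X)$ be real and bounded below. Let $T_f$ be the self-adjoint operator defined by the form $\int f|g|^2d\mu$ on $\{g\in H^2:\int|f||g|^2d\mu<\infty\}$. Then*
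$$\sigma(T_f)=\sigma_e(T_f)=[\inf f,\sup f]\cap\mathbb R.$$

**Theorem D.** *Property* (HW) *holds on the Hardy space of the Shilov boundary of every bounded symmetric domain.*

Theorems A(2), A(3), B and C go beyond the results of [24] already for the ball.

### Method

From [24] I take the idea of attaching a Fredholm index to a spectral projection and computing it at two Lebesgue points. Related gap-filling arguments appear in [18]. In [24] the two points are linked by automorphisms, which a general domain does not have.

Here the projection is paired, as in Brown–Douglas–Fillmore theory [6], with a unitary matrix function supported in a small piece of the boundary. This function can be shrunk anisotropically, and it can be moved by isotopies that need not respect the complex structure. A localization lemma reduces all kernel estimates to the strongly pseudoconvex case. Theorem D is reduced to the ball by averaging Upmeier's boundary representations.

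## 2. Quoted results

**(F1)** On a smooth bounded domain, the Poisson integral is an isomorphism from $L^2$ of the boundary onto the harmonic functions in the Sobolev space $W^{1/2}$. Boundary values are attained as $L^2$ limits along parallel hypersurfaces [4]. Thus $H^2$ is the space of holomorphic functions in $W^{1/2}(\Omega)$, with an equivalent norm.

**(F2)** The operator $\bar\partial_b$ on $L^2(X)$ has kernel $H^2$ and closed range (Shaw, Boas–Shaw, Kohn; see [9, 16]). Hence $\|(1-P)v\|\le C\|\bar\partial_bv\|$ whenever $v$ and $\bar\partial_bv$ are in $L^2$.

**(F3)** The set $X_{\rm ft}$ is open [10], and $N$ is compact if $\Omega$ has finite type [8]. If $N$ is compact, so is $\bar\partial^*N$. The Bergman projection $\Pi$ is bounded on $W^1(\Omega)$ if $N$ is compact or if $\Omega$ is convex (Kohn–Nirenberg, Boas–Straube; see [20, Chapters 4–5]).

**(F4)** Near $p\in X_{\rm ft}$, the points with the same multitype as $p$ lie in a submanifold of $X$ of holomorphic dimension zero [7]. If $p\notin X_s$, this submanifold has positive codimension. There are countably many multitypes, so $\mu(X_{\rm ft}\setminus X_s)=0$.

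In the next two facts, $D\subset\mathbb C^n$ is smooth, bounded and strongly pseudoconvex.

**(F5)** Let $d$ be the Carnot–Carathéodory distance on $\partial D$, with balls $B(\zeta,s)$. Then $\mu(B(\zeta,s))\asymp s^{2n}$ for $s$ up to the diameter. Suppose $(x,t)\in\mathbb R^{2n-2}\times\mathbb R$ are coordinates centred at $\zeta$ in which the complex tangent space at $\zeta$ is $\{t=0\}$. Then $d(\zeta,(x,t))\asymp|x|+|t|^{1/2}$ near $\zeta$ [19]. The Szegő kernel is smooth off the diagonal and satisfies $|S(z,w)|\le Cd(z,w)^{-2n}$ [5].

The volume estimate gives the Lebesgue differentiation theorem for these balls. It also gives the Hardy–Littlewood–Sobolev inequality [13]: the operator
$$Ig(z)=\int d(z,w)^{1-2n}g(w)\,d\mu(w)$$
is bounded from $L^2$ to $L^q$, where $\frac1q=\frac12-\frac1{2n}$.

**(F6)** Let $u$ be a smooth map from $\partial D$ to the unitary group $\mathrm U_n$. Then $T_u$ is Fredholm, and
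$$\operatorname{ind}T_u=c_n\int_{\partial D}\operatorname{tr}(u^{-1}du)^{2n-1},\qquad c_n\ne0$$
(Boutet de Monvel [3]). This integral is nonzero on a generator of $\pi_{2n-1}(\mathrm U_n)\cong\mathbb Z$.

## 3. Compact commutators

Write $\equiv$ for equality modulo compact operators. Define the unital $C^*$-algebra
$$\mathcal C=\{\phi\in C(X):[P,\phi]\text{ is compact}\}.$$

**Lemma 1.** *Suppose $\Pi$ is bounded on $W^1(\Omega)$. If $\phi\in C^\infty(\overline\Omega)$ is real and $(1-\Pi)\phi\Pi$ is compact on $L^2(\Omega)$, then $\phi|_X\in\mathcal C$.*

*Proof.* The operator $K=[\phi,\Pi]$ is compact on $L^2$ and bounded on $W^1$. Let $Q_m$ project onto the first $m$ eigenfunctions of the Neumann Laplacian. The norms of $K(1-Q_m)$ tend to zero on $L^2$ and stay bounded on $W^1$. By interpolation they tend to zero on $W^{1/2}$. So $K$ is compact on $W^{1/2}$.

Let $g_k\to0$ weakly in $H^2$, and put $h_k=\Pi(\phi g_k)$. By (F1), $h_k\in H^2$, and $v_k=\phi g_k-h_k=Kg_k$ tends to zero in $W^{1/2}$. By Rellich's theorem $g_k\to0$ in $L^2(\Omega)$. Therefore
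$$\Delta v_k=2\operatorname{div}(g_k\nabla\phi)-g_k\Delta\phi\longrightarrow0\quad\text{in }W^{-1}.$$
Let $v_k^0\in W_0^1$ solve $\Delta v_k^0=\Delta v_k$. Then $v_k^0\to0$ in $W^1$. The harmonic functions $v_k-v_k^0$ tend to zero in $W^{1/2}$ and have boundary values $\phi g_k-h_k$. By (F1),
$$\|(1-P)\phi g_k\|\le\|\phi g_k-h_k\|_{L^2(X)}\to0.$$
So $(1-P)\phi P$ is compact. Since $\phi$ is real, $[P,\phi]$ is compact. ∎

**Lemma 2.** *If $N$ is compact, then $\mathcal C=C(X)$. If $\Omega$ is convex, with Gauss map $\nu:X\to S^{2n-1}$, then $\beta\circ\nu\in\mathcal C$ for every $\beta\in C(S^{2n-1})$.*

*Proof.* For $g$ in the Bergman space, $(1-\Pi)\phi g=\bar\partial^*N(g\,\bar\partial\phi)$. The first claim follows from (F3), Lemma 1 and the density of smooth functions.

Now let $\Omega$ be convex. Its signed distance function is convex, and smooth near $X$. Composing it with a suitable convex nondecreasing function gives a smooth convex defining function $\rho$ with $\nabla\rho=\nu$ on $X$. Let $\phi$ be a real component of $\nabla\rho$. The Cauchy–Schwarz inequality for the semidefinite form $\nabla^2\rho$ gives $|d\phi(\xi)|^2\le C\nabla^2\rho(\xi,\xi)$. Adding this inequality for $\xi$ and for $i\xi$ yields
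$$i\partial\phi\wedge\bar\partial\phi\le C\,i\partial\bar\partial\rho.$$

The function $\psi=-\log(-\rho)$ satisfies
$$i\partial\bar\partial\psi=|\rho|^{-1}i\partial\bar\partial\rho+i\partial\psi\wedge\bar\partial\psi\ge i\partial\psi\wedge\bar\partial\psi.$$
For such $\psi$ the Donnelly–Fefferman estimate (see [2]) states the following. If $\alpha$ is a $\bar\partial$-closed $(0,1)$-form with $i\bar\alpha\wedge\alpha\le H\,i\partial\bar\partial\psi$, then $\bar\partial v=\alpha$ has a solution with $\int|v|^2\le C\int H$. We apply this with $\alpha=g\,\bar\partial\phi$ and $H=C|\rho||g|^2$ to get
$$\|(1-\Pi)\phi g\|^2\le C\int_\Omega|\rho||g|^2.$$
The right side tends to zero along weakly null sequences in the Bergman space. By (F3) and Lemma 1, the components of $\nu$ lie in $\mathcal C$. The Stone–Weierstrass theorem completes the proof. ∎

The next lemma says that near a point of finite type, $P$ depends only on the germ of the boundary, up to a compact operator.

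**Lemma 3.** *Let $p\in X_{\rm ft}$. There are a smooth pseudoconvex domain $D\subset\Omega$ of finite type and an open set $O\ni p$ with $D\cap O=\Omega\cap O$. If $p\in X_s$, then $D$ can be taken strongly pseudoconvex. Let $P_D$ be the Szegő projection of $D$. For real $\chi\in C_c^\infty(X\cap O)$,*
$$P\chi-\chi P_D:L^2(\partial D)\to L^2(X)\quad\text{is compact.}\tag{1}$$
*Consequently $C_c(X_{\rm ft})\subset\mathcal C$.*

Functions supported in $X\cap O$ are regarded as functions on either boundary.

*Proof.* The existence of $D$ is known (Amar, Bell; see [1]), and we recall a construction. By [12] there are a smooth defining function $\rho$ and $\eta>0$ such that $-(-\rho)^\eta$ is strictly plurisubharmonic in $\Omega$. Put $\kappa(z)=\exp(-1/(|z-p|^2-\varepsilon^2))$ for $|z-p|>\varepsilon$, and $\kappa=0$ otherwise. For small $\varepsilon$, the function $\kappa^\eta$ is plurisubharmonic on $\{|z-p|<2\varepsilon\}$. Choose a regular value $M$ of $-\rho/\kappa$ so large that $\{\rho+M\kappa\le0\}$ lies in this ball. Let $D$ be the component of $\{\rho+M\kappa<0\}$ whose closure contains $p$.

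At points of $\partial D$ where $\kappa>0$, the function $-(-\rho)^\eta+(M\kappa)^\eta$ is a strictly plurisubharmonic local defining function. The other points of $\partial D$ lie on $X$ within distance $\varepsilon$ of $p$. There $\rho+M\kappa$ agrees with $\rho$ to infinite order, so the Levi form and the type are those of $X$. Thus $D$ has the required properties when $\varepsilon$ is small.

By Lemma 2, $P_D$ commutes with continuous functions modulo compact operators. By (F1), restriction from $\Omega$ to $D$ is a bounded map $J:H^2\to H^2(\partial D)$, and it preserves boundary values on $X\cap O$. Hence
$$(1-P_D)\chi P=(1-P_D)\chi P_D\,JP$$
is compact. So is its adjoint $P\chi(1-P_D)$.

Next let $g_k\to0$ weakly in $H^2(\partial D)$, and put $h_k=P_D(\chi g_k)$. Then $h_k-\chi g_k\to0$ in norm. Choose a real $\psi\in C_c^\infty(X\cap O)$ equal to $1$ near $\operatorname{supp}\chi$. On $X$ we have $\psi h_k-\chi g_k\to0$ and
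$$\bar\partial_b(\psi h_k)=h_k\,\bar\partial_b\psi=(h_k-\chi g_k)\,\bar\partial_b\psi\to0.$$
By (F2), $(1-P)\chi g_k\to0$. So $(1-P)\chi P_D$ is compact, and (1) follows from
$$P\chi-\chi P_D=P\chi(1-P_D)-(1-P)\chi P_D.$$

Finally, (1) and its adjoint give $P\chi=P\chi\psi\equiv\chi P_D\psi\equiv\chi\psi P=\chi P$ on $L^2(X)$. A partition of unity and uniform approximation give the last assertion. ∎

## 4. The value of an operator at a boundary point

For each $\zeta\in X_s$, fix a strongly pseudoconvex $D$ and a set $O$ as in Lemma 3. If $\Omega$ is strongly pseudoconvex, take $D=\Omega$ and $O=\mathbb C^n$. Fix coordinates as in (F5), scaled so that the boxes
$$V_r=\{|x|<r,\ |t|<r^2\},\qquad0<r\le1,$$
are relatively compact in a chart inside $X\cap O$. Fix a real $\chi\in C_c^\infty(X\cap O)$ equal to $1$ on $V_1$.

A **test map at $\zeta$** is a smooth map $u:X\to\mathrm U_n$ with $\operatorname{supp}(u-1)\subset V_1$. Its dilates are
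$$u_r(x,t)=u(x/r,t/r^2)\ \text{ on }V_r,\qquad u_r=1\ \text{ elsewhere}.$$
They are test maps and depend continuously on $r\in(0,1]$ in the uniform norm. By Lemma 3 the operators $T_{u_r}$ are unitary modulo compact operators, so they all have the same index. Also $u_r\to1$ and $u_r^*\to1$ strongly on $L^2$ as $r\to0$.

**Lemma 4.** *There is a test map at $\zeta$ with $\operatorname{ind}T_u>0$.*

*Proof.* Let $u$ be a test map and $w=u-1$. The operator $1+Pw$ is triangular with diagonal entries $T_u$ and $1$. By (1),
$$\operatorname{ind}T_u=\operatorname{ind}(1+Pw)=\operatorname{ind}(1+\chi P_Dw).$$
The last index can be computed on $L^2(X\cap O)$. The same calculation on $\partial D$ shows that it equals the index of the Toeplitz operator of $u$ on $\partial D$.

Choose $u$ to represent a generator of $\pi_{2n-1}(\mathrm U_n)$ on the sphere $\overline V_1/\partial V_1$. By (F6) the index is nonzero. Replace $u$ by $u^*$ if necessary. ∎

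**Lemma 5.** *Let $b$ be a bounded measurable function, possibly matrix-valued. If $\Omega$ is strongly pseudoconvex, $b\in L^{2n}$ suffices. Suppose that*
$$\omega(s):=s^{-1}\|b\|_{L^{2n}(B(\zeta,s))}\to0\qquad(s\to0).$$
*Then $\|b[P,u_r]\|\to0$ as $r\to0$, for every test map $u$ at $\zeta$.*

*Proof.* First suppose $\Omega=D$. For smooth $u$, the commutator $[P,u]$ is the integral operator with the weakly singular kernel $S(z,w)(u(w)-u(z))$. Indeed, the difference of these two compact operators does not enlarge supports. It is therefore a compact multiplication operator, and hence zero.

On $V_r$, a unit complex tangent vector has $x$-component $O(1)$ and $t$-component $O(r)$. So the horizontal derivatives of $u_r$ are $O(1/r)$, and
$$|u_r(z)-u_r(w)|\le Cd(z,w)/r.$$
Hence $|[P,u_r]g|\le Cr^{-1}I|g|$ pointwise.

Choose $c$, independent of $r$, with $V_r\subset B(\zeta,cr)$. Put $B_j=B(\zeta,2^jcr)$, and let $\|g\|_2=1$. Hölder's inequality and (F5) give
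$$\|b[P,u_r]g\|_{L^2(B_1)}\le Cr^{-1}\|b\|_{L^{2n}(B_1)}\le C\omega(2cr).$$
For $z\in B_{j+1}\setminus B_j$ with $j\ge1$, only $w\in B_0$ contributes to the integral. So
$$|[P,u_r]g(z)|\le C(2^jr)^{-2n}r^n.$$
By Hölder's inequality, $\|b\|_{L^2(B_{j+1})}\le C(2^jr)^n\omega(2^{j+1}cr)$. Summing over $j$, we obtain
$$\|b[P,u_r]\|\le C\sum_{j\ge0}2^{-nj}\omega(2^{j+1}cr).$$
The function $\omega$ is bounded, so this sum tends to zero by dominated convergence.

For general $\Omega$, let $K=P\chi-\chi P_D$. Then
$$[P,u_r]=\chi[P_D,u_r]\chi+K(u_r-1)-(u_r-1)K^*.$$
Since $K$ is compact, the last two terms tend to zero in norm. Now apply the first case to $b\chi$ on $\partial D$. ∎

From now on we work on $H^2\otimes\mathbb C^\ell\otimes\mathbb C^n$. An operator $A$ on $H^2\otimes\mathbb C^\ell$ acts on the first two factors. A matrix $a\in M_\ell$ acts on the second, and $T_u$ acts on the first and third. In particular $a$ commutes with $T_u$.

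**Definition.** The operator $A$ **has the value** $a\in M_\ell$ **at** $\zeta\in X_s$ if, for every test map $u$ at $\zeta$,
$$\|[A,T_{u_r}]\|\to0\quad\text{and}\quad\|(A-a)E_r\|\to0,\qquad\text{where }E_r=1-T_{u_r}^*T_{u_r}.$$

Since $u^*$ is also a test map, the same then holds with $T_{u_r}$ and $T_{u_r}^*$ interchanged.

**Lemma 6.** *The operators having a value at $\zeta$ form a unital $C^*$-algebra. The value is unique and defines a unital $*$-homomorphism into $M_\ell$. Compact operators have value $0$. If $F\in L^\infty(X,M_\ell)$, then $T_F$ has value $F(\zeta)$ at almost every $\zeta\in X_s$.*

*Proof.* Take $u$ as in Lemma 4. Each $T_{u_r}$ has a nonzero kernel, so $\|E_r\|=1$. Hence
$$\|aE_r\|=\|a\|\qquad(a\in M_\ell).\tag{2}$$
This gives uniqueness and the bound $\|a\|\le\|A\|$. It follows that the class is closed under norm limits.

It is clearly a linear space. It is closed under products because
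$$(AA'-aa')E_r=A(A'-a')E_r+(A-a)E_ra'.$$
It is closed under adjoints because $\|[A-a,E_r]\|\to0$. A compact operator has value $0$ because $T_{u_r}$ and $T_{u_r}^*$ tend strongly to $1$.

Let $\zeta\in X_s$ be a Lebesgue point of $F$, and put $b=F-F(\zeta)$. Lemma 5 applies to $b$ and to $b^*$. The functions $b$ and $u_r$ commute, so on $H^2$
$$[T_F,T_{u_r}]=Pb[P,u_r]+P[P,u_r]b,\tag{3}$$
$$E_r=[P,u_r^*](1-P)u_r.\tag{4}$$
Also $\|[P,u_r]b\|=\|b^*[P,u_r^*]\|$. By Lemma 5, both $[T_F,T_{u_r}]$ and $T_bE_r$ tend to zero in norm. ∎

Let $\mathfrak A_\ell$ be the set of operators $A$ on $H^2\otimes\mathbb C^\ell$ with these two properties:

- $[A,T_\phi]$ is compact for every $\phi\in\mathcal C$;
- $A$ has a value $a(\zeta)$ at almost every $\zeta\in X_s$.

This is a $C^*$-algebra. It contains $\mathcal T_\ell$, by Lemma 6 and by identity (3) with $\phi$ in place of $u_r$.

## 5. A local index formula

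Write $\Phi_b(v)=1+b(v-1)$. If $b$ commutes with $v$ and $w$, then
$$\Phi_b(v)\Phi_b(w)=1+b(vw-1)+(b^2-b)(v-1)(w-1).\tag{5}$$

**Lemma 7.** *Let $A,a,v,w$ be elements of a unital algebra. Suppose that $A$ and $a$ each commute with $v$ and $w$, that $a^2=a$, and that*
$$(A^2-A)(v-1)=(A^2-A)(w-1)=0,$$
$$(A-a)(1-vw)=(A-a)(1-wv)=0.$$
*Then $G=\Phi_A(v)\Phi_a(w)+a(1-vw)$ is invertible.*

*Proof.* Work in the unital algebra generated by the four elements. Let $\mathcal I$ be the ideal generated by $A-a$. Let $\mathcal J$ be the ideal generated by $1-vw$ and $1-wv$.

Every word in the generators can be written $y_1y_2$, where $y_1$ is a word in $v,w$ and $y_2$ is a word in $A,a$. If $E$ is $1-vw$ or $1-wv$, then
$$(A-a)y_1y_2E=y_1(A-a)Ey_2=0.$$
Thus $\mathcal I\mathcal J=0$.

Put $G'=\Phi_a(v)\Phi_A(w)+a(1-vw)$. By (5), both $G$ and $G'$ equal $1$ modulo $\mathcal I$. Modulo $\mathcal J$, (5) shows that $\Phi_A(w)$ is the inverse of $\Phi_A(v)$ and $\Phi_a(w)$ is the inverse of $\Phi_a(v)$. So $GG'-1$ and $G'G-1$ lie in $\mathcal I\cap\mathcal J$ and have square zero. Hence $GG'$ and $G'G$ are invertible, and so is $G$. ∎

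Let $U\subset X$ be open. Say that $A\in\mathfrak A_\ell$ is **idempotent over $U$** if $(A^2-A)T_\phi$ is compact for every $\phi\in C_c(U)$. Let $\mathcal G(U)$ be the set of continuous maps $u:X\to\mathrm U_n$ such that the entries of $u-1$ lie in $\mathcal C\cap C_c(U)$.

For such $A$ and $u$, identity (5) in the Calkin algebra shows that $\Phi_A(T_u)$ is Fredholm, with parametrix $\Phi_A(T_u^*)$. Both $\operatorname{ind}\Phi_A(T_u)$ and $\operatorname{ind}T_u$ are constant along norm-continuous paths in $\mathcal G(U)$.

**Proposition 8.** *Let $A$ be idempotent over $U$, with value $a$ at $\zeta\in U\cap X_s$. Then $a^2=a$. If $\overline V_s\subset U$ and $u$ is a test map at $\zeta$ with $\operatorname{supp}(u-1)\subset V_s$, then*
$$\operatorname{ind}\Phi_A(T_u)=\operatorname{rank}(a)\cdot\operatorname{ind}T_u.\tag{6}$$

*Proof.* Work in the $C^*$-algebra of bounded sequences of operators, modulo the sequences that tend to zero in norm. Regard $A$ and $a$ as constant sequences, and put $v=(T_{u_{1/k}})_k$ and $w=v^*$. By the definition of value, $A$ commutes with $v$ and $w$, and
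$$(A-a)(1-vw)=(A-a)(1-wv)=0.$$

Choose $\phi\in C_c(U\cap X_s)$ equal to $1$ on $V_s$. By Lemma 3, $P\phi\equiv P\phi P$, so $(A^2-A)P\phi$ is compact. Hence
$$(A^2-A)(T_{u_r}-1)=(A^2-A)P\phi\,(u_r-1)$$
tends to zero in norm. The same holds for $u^*$. Thus $(A^2-A)(v-1)=(A^2-A)(w-1)=0$.

It follows that $(a^2-a)(1-wv)=(A^2-A)(1-wv)=0$. Apply this to a test map of positive index supported in $V_s$. By (2), $a^2=a$.

All hypotheses of Lemma 7 now hold. So for $r=1/k$ with $k$ large, the operator
$$\Phi_A(T_{u_r})\Phi_a(T_{u_r}^*)+a(1-T_{u_r}T_{u_r}^*)$$
is invertible. Its second term is compact, so the indices of the two factors in the first term add up to zero.

The operator $\Phi_a(T_{u_r}^*)$ is similar to the direct sum of an identity operator and $\operatorname{rank}(a)$ copies of $T_{u_r}^*$. This proves (6) for $u_r$. The path of dilates lies in $\mathcal G(U)$, which gives (6) for $u$. ∎

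**Proposition 9.** *Let $A\in\mathfrak A_\ell$ be idempotent over $U$. Suppose that either*

1. *$U$ is connected and $C_c(U)\subset\mathcal C$, or*
2. *$U=X$ and $\Omega$ satisfies* (c).

*Then the values $a(\zeta)$ are idempotents of one and the same rank for almost all $\zeta\in U\cap X_s$.*

*Proof.* Let $\zeta_1,\zeta_2\in U\cap X_s$ be points at which $A$ has a value. In case 2, assume also that the Gauss curvature is nonzero at both points.

Take a test map $u$ at $\zeta_1$ of positive index and very small support. We will join it, within $\mathcal G(U)$, to a test map at $\zeta_2$ whose support shrinks to $\zeta_2$ as the support of $u-1$ shrinks to $\zeta_1$. Applying (6) at both ends of the path then gives $\operatorname{rank}a(\zeta_1)=\operatorname{rank}a(\zeta_2)$.

In case 1, choose a smooth isotopy $\Psi_t$ of $X$, compactly supported in $U$, with $\Psi_0=\mathrm{id}$ and $\Psi_1(\zeta_1)=\zeta_2$. The required path is $u\circ\Psi_t^{-1}$.

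In case 2, $\nu$ is a local diffeomorphism at $\zeta_i$. The fibre $\nu^{-1}(\nu(\zeta_i))$ is convex and has $\zeta_i$ as an isolated point, so it equals $\{\zeta_i\}$. By compactness, small neighbourhoods of $\nu(\zeta_i)$ have small neighbourhoods of $\zeta_i$ as their full preimages. In particular $u=\beta\circ\nu$, where $\beta:S^{2n-1}\to\mathrm U_n$ is smooth and equals $1$ outside a small neighbourhood of $\nu(\zeta_1)$.

Choose a path $R_t$ in $SO(2n)$ with $R_0=1$ and $R_1\nu(\zeta_1)=\nu(\zeta_2)$. The required path is $\beta\circ R_t^{-1}\circ\nu$. It lies in $\mathcal G(X)$ by Lemma 2. ∎

## 6. Proofs of Theorems A, B and C

### Proof of Theorem A

On an admissible domain $X_s$ has full measure; in case (a) this uses (F4). We prove part 3 for every $A\in\mathfrak A_\ell$.

Let $\mathcal B$ be the unital $C^*$-algebra generated by $A$ and the compact operators $\mathcal K$. If $A$ has a value at $\zeta$, then evaluation at $\zeta$ is a unital homomorphism $\mathcal B/\mathcal K\to M_\ell$, by Lemma 6. The spectrum of $A$ in $\mathcal B/\mathcal K$ is $\sigma_e(A)$. Hence $\sigma(a(\zeta))\subset\sigma_e(A)$.

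Let $Q\in\mathcal B$ lift the Riesz idempotent in $\mathcal B/\mathcal K$ that corresponds to $\Sigma$. Then $Q^2-Q$ is compact. The value of $Q$ at $\zeta$ is the Riesz idempotent of $a(\zeta)$ for $\Sigma$, whose rank is the number of eigenvalues in $\Sigma$. This rank is almost everywhere constant by Proposition 9:

- under (a), use case 1 with $U=X_{\rm ft}$ and Lemma 3;
- under (b), use case 1 with $U=X$ and Lemma 2;
- under (c), use case 2.

This proves part 3.

Now let $\ell=1$, and let $A\in\mathfrak A_1$ have measurable values $a$. The essential range of $a$ lies in $\sigma_e(A)$. Two distinct components of a compact set are separated by an open and closed subset $\Sigma$. If the essential range met both components, then $\{a\in\Sigma\}$ and $\{a\notin\Sigma\}$ would both have positive measure, contrary to part 3. So the essential range lies in one component. Taking $A=T_f$ gives part 2.

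For real $f$ we have $\sigma_e(T_f)\subset\sigma(T_f)\subset[\inf f,\sup f]$. By part 2, one component of $\sigma_e(T_f)$ contains both endpoints. This gives part 1. ∎

### Proof of Theorem B

Let $\lambda\in[\inf_U\lambda_j,\sup_U\lambda_j]$ and $\varepsilon>0$. Let $h$ be $0$ on $(-\infty,\lambda-\varepsilon]$, be $1$ on $[\lambda+\varepsilon,\infty)$, and be linear in between. The operator $A=h(T_F)$ has values $h(F(\zeta))$.

Suppose these were idempotents of constant rank almost everywhere on $U$. Then either $\lambda_j\le\lambda-\varepsilon$ almost everywhere on $U$, or $\lambda_j\ge\lambda+\varepsilon$ almost everywhere on $U$. Both are false. By Proposition 9, Lemma 3 and (F4), there is therefore $\phi\in C_c(U)$ such that $L=(A^2-A)T_\phi$ is not compact.

Choose a weakly null sequence $y_k$ with $\|Ly_k\|=1$, and put $g_k=Ly_k$. These vectors are weakly null and lie in the spectral subspace of $T_F$ for $[\lambda-\varepsilon,\lambda+\varepsilon]$. Also $L\equiv\phi(A^2-A)$ as operators into $L^2$. Thus
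$$\|(T_F-\lambda)g_k\|\le\varepsilon,\qquad\int_{X\setminus U}|g_k|^2d\mu\to0.\tag{7}$$
Hence $\operatorname{dist}(\lambda,\sigma_e(T_F))\le\varepsilon$. Since $\varepsilon$ is arbitrary, part 1 follows.

For sufficiency in part 2, apply (7) with $\varepsilon\to0$ and with connected neighbourhoods $U$ shrinking to $p$, and take a diagonal sequence. Necessity follows from $\lambda=\lim\int f|g_k|^2d\mu$. ∎

### Proof of Theorem C

After adding a constant, assume $f\ge1$. Let $\mathcal D$ be the form domain. The form is closed by Fatou's lemma.

For smooth $u$, the operator $[P,u]$ maps $L^2$ boundedly into $L^q$, by (F5) and the kernel formula in Lemma 5. So $b[P,u]$ is bounded on $L^2$ for every $b\in L^{2n}$. Approximating $b$ by bounded functions shows that it is compact.

Now $f^{1/2}\in L^{2n}$, and $T_ug=ug+[P,u]g$ for $g\in H^2$. Hence $T_u$ preserves $\mathcal D$. In particular $\mathcal D$ contains $Pu=T_u1$ for all smooth $u$, so $\mathcal D$ is dense.

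Put $R=T_f^{-1}$. Then $\|f^{1/2}R\|\le1$, and
$$\int f\,k\,\overline{Rh}\,d\mu=\langle k,h\rangle\qquad(k\in\mathcal D,\ h\in H^2).\tag{8}$$
For a constant $c\ge1$, write $f-c=sb^2$ with $b=|f-c|^{1/2}$ and $s=\pm1$. Then $b\in L^{2n}$. Since $b^2\le cf$, the operator $bR$ is bounded.

Let $u$ be smooth, scalar or matrix-valued. By (8), with pointwise inner products under the integral sign,
$$
\begin{aligned}
\langle[R,T_u]g,h\rangle
&=\int f\,\big(\langle Rg,T_{u^*}Rh\rangle-\langle T_uRg,Rh\rangle\big)\,d\mu\\
&=\int f\,\big(\langle Rg,[P,u^*]Rh\rangle-\langle[P,u]Rg,Rh\rangle\big)\,d\mu.
\end{aligned}
$$
The commutators map $H^2$ into its orthogonal complement. So we may replace $f$ by $f-c$ in the last line, which gives
$$[R,T_u]=(b[P,u^*]R)^*\,s\,bR-(bR)^*\,s\,b[P,u]R.\tag{9}$$
Thus $[R,T_u]$ is compact for smooth $u$, and hence for continuous $u$.

Almost every $\zeta$ is an $L^n$ Lebesgue point of $f$. At such a point take $c=f(\zeta)$, so that $b$ satisfies the hypothesis of Lemma 5. By (9), $\|[R,T_{u_r}]\|\to0$ for every test map $u$ at $\zeta$.

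By (4), the range of $E_r$ lies in the form domain, and $\|bE_r\|\to0$. By (8),
$$(1-cR)E_r=(bR)^*\,s\,bE_r\longrightarrow0.$$
So $R\in\mathfrak A_1$, with values $1/f$.

The proof of Theorem A shows that $\sigma(R)\supset[\inf(1/f),\sup(1/f)]$. Hence $\sigma(T_f)\supset[\inf f,\sup f]\cap\mathbb R$. The reverse inclusion follows from the form bounds. If $f$ is not constant, this set has no isolated points, so it equals $\sigma_e(T_f)$. The constant case is trivial. ∎

## 7. Bounded symmetric domains

Realize the domain as the unit ball of a Hermitian Jordan triple $Z$; see [17] for the structure theory used here. Its Shilov boundary $S$ is the manifold of maximal tripotents. The identity component $K$ of the group of linear automorphisms is compact and acts transitively on $S$. The Hardy space $H^2(S)$ is the closure of the holomorphic polynomials in $L^2$ of the $K$-invariant probability measure.

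For a tripotent $e$, let $Z=Z_2(e)\oplus Z_1(e)\oplus Z_0(e)$ be the Peirce decomposition. Let $S_e$ be the Shilov boundary of the unit ball of $Z_0(e)$. Then $e+S_e\subset S$. Write $T^e$ for Toeplitz operators on $H^2(S_e)$.

**Upmeier's theorem** [21, §3]. *The $C^*$-algebra generated by the $T_\phi$, $\phi\in C(S)$, has a $*$-representation $\pi_e$ on $H^2(S_e)$ with $\pi_e(T_\phi)=T^e_{\phi(e+\cdot)}$.*

This is stated for irreducible domains. For a product, the algebra is the spatial tensor product of the algebras of the factors, and one takes the tensor product of the representations.

We first transfer lower bounds through $\pi_e$ for symbols that are only measurable. For a bounded Borel function $f$ on $S$ and $k\in K$, put $f_k(w)=f(k(e+w))$ for $w\in S_e$.

**Lemma 10.** *If $T_f$ is bounded below by $\delta$, then so is $T^e_{f_k}$ for almost every $k\in K$.*

*Proof.* Fix a unit vector $g\in H^2(S_e)$. The functional $\langle\pi_e(\cdot)g,g\rangle$ is a state on a separable unital $C^*$-algebra of operators on $H^2(S)$. By the Hahn–Banach theorem, it is the weak-$*$ limit of a sequence $\tau_j$ of finite convex combinations of vector states.

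Each $\tau_j$ is defined on all bounded operators. Consider the seminorms $|B|_j=\tau_j(B^*B)^{1/2}$. Since $T_{f\circ k}$ is unitarily equivalent to $T_f$, we have $|T_{f\circ k}|_j\ge\delta$.

Let $\phi\in C(S)$. Transitivity of $K$ and Fubini's theorem give
$$\int_K|T_{(f-\phi)\circ k}|_j^2\,dk\le\|f-\phi\|_2^2,\qquad\int_K\|T^e_{(f-\phi)_k}g\|^2\,dk\le\|f-\phi\|_2^2.\tag{10}$$
The first inequality implies
$$\big\|(\delta-|T_{\phi\circ k}|_j)_+\big\|_{L^2(K)}\le\|f-\phi\|_2.$$
For each $k$, $|T_{\phi\circ k}|_j\to\|T^e_{\phi_k}g\|$ as $j\to\infty$. Dominated convergence and the second inequality in (10) now give
$$\big\|(\delta-\|T^e_{f_k}g\|)_+\big\|_{L^2(K)}\le2\|f-\phi\|_2.$$
The right side can be made arbitrarily small. So $\|T^e_{f_k}g\|\ge\delta$ for almost every $k$. Finally, let $g$ run through a countable dense set of unit vectors. ∎

Say that $e$ has **corank one** if $Z_0(e)$ has rank one. In that case the unit ball of $Z_0(e)$ is a Euclidean ball, possibly a disc, and $S_e$ is its boundary sphere.

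**Lemma 11.** *For each $s\in S$, the tangent spaces at $s$ of the spheres $e+S_e$ through $s$, with $e$ of corank one, span $T_sS$.*

*Proof.* We have $T_sS=iJ\oplus Z_1(s)$, where $J$ is the Euclidean Jordan algebra of self-adjoint elements of $Z_2(s)$ [17, §5].

Let $s=c_1+\dots+c_r$ be a Jordan frame of $J$, with joint Peirce spaces $Z_{ij}$. Since $s$ is maximal, $Z_{00}=0$. The tripotent $e=s-c_j$ has corank one, and $Z_0(e)=\mathbb Cc_j\oplus Z_{0j}$. The sphere $e+S_e$ passes through $s$, with tangent space $i\mathbb Rc_j\oplus Z_{0j}$.

Finally, $Z_1(s)=\bigoplus_jZ_{0j}$. By the spectral theorem, every element of $J$ is a real linear combination of the members of some frame. ∎

### Proof of Theorem D

Let $f$ be real, bounded and Borel, and let $\lambda\in\mathbb R\setminus\sigma(T_f)$. Put $Y=\{f>\lambda\}$.

Fix $e$ of corank one. By Lemma 10, the self-adjoint operator $T^e_{f_k}-\lambda$ is invertible for almost every $k$. Property (HW) holds on the sphere $S_e$: by [14] if it is a circle, and by [24] or Theorem A otherwise. So for almost every $k$, the function $w\mapsto1_Y(k(e+w))$ is almost everywhere constant on $S_e$.

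For $\eta\in C^\infty(K)$, define the smooth function
$$y_\eta(s)=\int_K\eta(k)\,1_Y(ks)\,dk.$$
By Fubini's theorem and continuity, $y_\eta$ is constant on $e+S_e$. This holds for every $e$ of corank one, so $dy_\eta=0$ by Lemma 11. Since $S$ is connected, $y_\eta$ is constant.

Letting $\eta$ run through an approximate identity shows that $1_Y$ is almost everywhere constant. Hence $\lambda\notin(\inf f,\sup f)$. Therefore $\sigma(T_f)=[\inf f,\sup f]$. As in the proof of Theorem C, this set is also $\sigma_e(T_f)$. ∎

## 8. Some hypothesis on the domain is necessary

Let $\theta$ be a smooth function with $\theta=0$ on $(-\infty,1]$ and $\theta''>0$ on $(1,\infty)$. On the following two Reinhardt domains, a symbol depending only on $|z_2|$ gives an operator that is diagonal in the monomial basis.

**Example 1.** The domain $\{|z_1|^2+\theta(|z_2|^2)<1\}$ is smooth, bounded and convex. The set $X_{\rm ft}=X\cap\{|z_2|>1\}$ is connected. The rest of the boundary is $\{|z_1|=1,\ |z_2|\le1\}$.

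Let $f$ be the indicator function of $\{|z_2|<1/2\}$. The eigenvalue of $T_f$ at $z_1^jz_2^k$ is at most
$$\int_{|w|<1/2}|w|^{2k}\,dA\Big/\int_{|w|<1}|w|^{2k}\,dA=4^{-k-1}.$$
So $\|T_f\|\le1/4$, although $\sup f=1$. Thus the measure conditions in (a) and (c) cannot be dropped.

**Example 2.** Put $t=\log|z_2|$. The domain $\{z_2\neq0,\ |z_1|^2+\theta(t^2)<1\}$ is smooth, bounded and pseudoconvex. Here $X_{\rm ft}$ has the two components $\{t>1\}$ and $\{t<-1\}$. Let $f=f(t)$ be smooth and real, with $f=\pm1$ for $\pm t\ge1/2$.

The eigenvalue $\lambda_{jk}$ at $z_1^jz_2^k$, where $j\ge0$ and $k\in\mathbb Z$, is the mean of $f$ with respect to the measure $(1-\theta(t^2))^je^{2kt}\mu$. For fixed $k$ it converges as $j\to\infty$, by dominated convergence.

For $k\ge0$, this measure gives mass at most $Ce^k$ to $\{t\le1/2\}$ and mass at least $ce^{3k/2}$ to $\{3/4\le t\le1\}$, uniformly in $j$. So $\lambda_{jk}\to1$ uniformly in $j$ as $k\to+\infty$. In the same way $\lambda_{jk}\to-1$ as $k\to-\infty$.

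Hence $\sigma(T_f)$ is countable and contains $\pm1$, so it is disconnected. In particular, connectedness of $U$ cannot be dropped from Theorem B.

I do not know whether $\mu(X\setminus X_s)=0$ alone implies (HW), or whether Theorem C holds for all semibounded $f\in L^1$.
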